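\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\title[Detection for arbitrary spherical kernels]{The detection boundary of spherical random graphs with an arbitrary measurable kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Place $n$ independent uniform points on $S^{d-1}$ and join each pair with a probability $W$ depending on its inner product. We determine, up to a constant factor, how many vertices are needed to tell this graph from an Erd\H{o}s--R\'enyi graph. The result holds for all $d\ge3$ and all measurable $W$ whose edge density $p$ stays away from zero and one. It also holds at every smaller density when $W=O(p)$. If $K$ is the standardized kernel operator and $K_{\le L}$ is its restriction to harmonics of degree at most $L$, the boundary is
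\[
n_*=\min\Big\{\frac1{|\tr K^3|^{2/3}},\ \frac1{\sqrt{\tr K^4}},\ \inf_{L\ge1}\frac{d\log(L+1)}{\tr K_{\le L}^2}\Big\}.
\]
Luo proved a formula of this kind for dense polynomial kernels of bounded degree, with $d/\tr K^2$ as the last term. We confirm his proposed threshold for the sparse quartic model. We also show that his formula fails for uniformly analytic kernels, by a factor whose worst-case order is $\log\log n$. The impossibility proof uses a subexponential bound for the kernel of $K^2$, an exact cavity expansion, and lower-tail estimates for the likelihood of one row of the adjacency matrix.
\end{abstract}
\maketitle

\section{Introduction}
Mao, Wu, and Xu \cite{MWX} conjectured that one spectral quantity, the cubic trace of the kernel, decides whether a spherical random graph can be detected. Luo \cite{Luo} disproved this and found the correct boundary for dense polynomial kernels of bounded degree. We remove the restriction on the degree, together with every other regularity assumption, and we allow the density to vanish. In this generality one of Luo's three scales has to be changed.

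\subsection{Detection and the fixed-degree formula}
Let $X_1,\dots,X_n$ be independent with the uniform law $\mu$ on $S^{d-1}$, and let $W:[-1,1]\to[0,1]$ be measurable. Given the points, the edge indicators $A_{ij}$ are independent with means $W(\langle X_i,X_j\rangle)$. Denote the law of the graph by $\PP$. Put $p=\E W(\langle X_1,X_2\rangle)$, assume $0<p<1$, and let $\QQ=G(n,p)$. Define
\[
\kappa=\frac{W-p}{\sqrt{p(1-p)}},\qquad Z_{ij}=\frac{A_{ij}-p}{\sqrt{p(1-p)}},\qquad
(Kf)(x)=\int\kappa(\langle x,y\rangle)f(y)\,d\mu(y).
\]
The least total error of a test between $\PP$ and $\QQ$ is $1-\TV(\PP,\QQ)$.

Suppose that $W$ is a polynomial of bounded degree and that $p$ is bounded away from zero and one. Then \cite[Theorem 1.1]{Luo} states that $\TV(\PP,\QQ)$ tends to zero if $n/n_\circ\to0$ and to one if $n/n_\circ\to\infty$, where
\begin{equation}\label{eq:old}
n_\circ=\min\big\{|\tr K^3|^{-2/3},\ (\tr K^4)^{-1/2},\ d/\tr K^2\big\}.
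\end{equation}
The first two terms come from signed triangles and four-cycles. The third comes from a search over the latent positions. Here and below, $1/0=\infty$.

\subsection{Main result: the boundary for all kernels}
We assume only that, for a constant $B$,
\begin{equation}\label{eq:B}
W\le Bp,\qquad 1-W\le B(1-p).
\end{equation}
If $p_0\le p\le1-p_0$, this holds with $B=1/p_0$ for \emph{every} $W$, including discontinuous and $\{0,1\}$-valued ones. Let $K_{\le L}$ be the restriction of $K$ to spherical harmonics of degree at most $L$.

\begin{theorem}\label{thm:main}
Fix $B\ge1$. Let $n\to\infty$ and $d=d_n\ge3$, and let $W=W_n$ be measurable and satisfy \eqref{eq:B}. Put
\begin{equation}\label{eq:new}
n_*=\min\Big\{\frac1{|\tr K^3|^{2/3}},\quad\frac1{\sqrt{\tr K^4}},\quad\inf_{L\ge1}\frac{d\log(L+1)}{\tr K_{\le L}^2}\Big\}.
\end{equation}
Then
\[
\TV(\PP,\QQ)\longrightarrow\begin{cases}0,&n/n_*\to0,\\ 1,&n/n_*\to\infty.\end{cases}
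\]
Moreover, there are constants $\varepsilon_B,C_B>0$ such that $n\le\varepsilon_Bn_*$ implies
\begin{equation}\label{eq:KL}
\KL(\PP\|\QQ)\le C_B\big\{n^3(\tr K^3)^2+n^4(\tr K^4)^2\big\}+o(1).
\end{equation}
\end{theorem}

For bounded degree we have $n_*\asymp n_\circ$, which gives Luo's theorem. (His case $d=2$ is recovered in Remark~\ref{rem:circle}. For general kernels the condition $d\ge3$ is necessary, as Section~\ref{sec:circle} shows.) The numerator $d\log(L+1)$ is the entropy of one latent position at the resolution needed to see harmonics of degree $L$. The geometric scale does not appear on the right of \eqref{eq:KL}. So once $n$ is below a fixed fraction of that scale, the two cycle signals control all the information in the graph.

\subsection{What bounded degree hides: sparse and analytic kernels}
Let $M_\ell$ be the dimension of the space of degree-$\ell$ harmonics on $S^{d-1}$. Let $P_\ell$ be the corresponding zonal polynomial, with $P_\ell(1)=1$.

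\begin{corollary}\label{cor:pure}
Let $W=p(1+\beta P_\ell)$, where $p\in(0,1/2]$, $\beta\in(0,1]$, $\ell\ge1$ and $d\ge3$ may all depend on $n$. The detection boundary is
\[
n_*\asymp\frac{M_\ell}{p\beta^2}\min\big\{M_\ell^{1/3},\ d\log(\ell+1)\big\}.
\]
For $\ell=4$ it is $d^5/(p\beta^2)$. In that case there is an absolute constant $c>0$ such that $\TV(\PP,\QQ)\to0$ whenever $d\to\infty$ and $np\beta^2\le cd^5$.
\end{corollary}

This answers \cite[Question 6.3]{Luo} affirmatively. It also shows that the critical curve of \cite[Question 6.1]{Luo} vanishes on an interval starting at zero. Question 6.4 of the same paper asks whether \eqref{eq:old} remains valid for uniformly analytic kernels. It does not, and we can give the size of the error.

\begin{corollary}\label{cor:analytic}
Fix $r>1$, $B'>1/2$ and $p_0\in(0,1/2]$. Consider $d\ge3$ and connection functions $W(t)=\sum_ic_it^i$ with $\sum_i|c_i|r^i\le B'$ and $p_0\le p\le1-p_0$.
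\begin{enumerate}
\item If $n\le d^a$ for a fixed $a$, the two limits in Theorem~\ref{thm:main} hold with $n_\circ$ in place of $n_*$.
\item Always $(\log2)\,n_\circ\le n_*\le Cn_\circ\log\log(n_\circ+20)$. The upper bound is attained, up to a constant, along a sequence with $n_\circ\to\infty$. Hence $n/n_\circ\to\infty$ is compatible with $\TV(\PP,\QQ)\to0$.
\end{enumerate}
\end{corollary}

\subsection{From special families to arbitrary kernels}
The first sharp boundary, $d\asymp n^3$ for dense threshold graphs, is due to Bubeck, Ding, Eldan, and R\'acz \cite{BDER}. Mao, Wu, and Xu \cite{MWX} obtained $d\asymp n^{3/4}$ for a fixed smooth $W$ with $W'(0)\neq0$, and also treated certain rescaled kernels and sparse linear kernels. Luo \cite{Luo} let the coefficients of a bounded-degree polynomial vary freely and discovered the geometric scale.

Several further families have been settled since. Huang and Li \cite{HL} take a fixed $W$, bounded away from zero and one, that has a power-law cusp, a jump, or finite-order flatness at the origin. They prove that triangles and four-cycles together are optimal for these kernels. Lin and Lu \cite{LL2,LL3} treat the pure quadratic and pure cubic harmonics at density $1/2$. For those two models they also find limiting total variation distances in the critical window, which we do not attempt. Each of these results relies on a specific form of $W$. Theorem~\ref{thm:main} gives the order of the boundary for all of them, and for every other dense kernel, by one formula.

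Sparse threshold graphs violate \eqref{eq:B} and are not covered here. Their boundary was obtained in successively wider ranges by Hunter, Milojevi\'c, and Sudakov \cite{HMS} and by Du, Mao, Sun, Wu, and Xu \cite{DMSWX1,DMSWX2}.

We borrow several ideas. Exposing vertices one at a time and expanding the new row in Fourier characters comes from \cite{BBN,MWX}. Iterating that expansion on posterior means is the cavity method, which is used for threshold graphs in \cite{DMSWX2}. Our search test is a variant of the one in \cite{Luo}. Signed subgraph moments of threshold graphs were estimated in \cite{BB}; we estimate them through the Gram density, in the spirit of \cite{BDER}. Our change of channel follows the proof that the less-noisy order tensorizes \cite{PW}. The lower-tail arguments adapt Talagrand's methods for spin glasses and the perceptron \cite{TalBook}; see also \cite{CH}.

\subsection{Proof strategy}
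The four-cycle and geometric conditions together imply that $n$ times the kernel of $K^2$ is subexponential with a small constant. This fact takes the place of the moment comparisons available for polynomials. We expand the likelihood of a new row by removing vertices one after another, and each vertex that enters the expansion then costs a small factor.

The difficulty is that each removal also divides by a row likelihood, which may be close to zero. When $d\ge n^{1/20}$, boundedly many removals suffice, and a crude lower bound on these denominators can be improved by the expansion itself. When $d<n^{1/20}$, we need on the order of $\log n$ removals and can lose only a constant at each. We then pass to a more informative model whose row likelihoods have bounded negative moments.

Section~\ref{sec:prelim} proves the subexponential bound. Section~\ref{sec:examples} derives the corollaries from the theorem. Section~\ref{sec:detect} constructs the tests, Section~\ref{sec:imposs} proves \eqref{eq:KL}, and Section~\ref{sec:end} lists what remains open.

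\section{Spectral decomposition and a uniform estimate for the two-step kernel}\label{sec:prelim}

\subsection{Spherical harmonics}
Standard facts about harmonics can be found in \cite{DaiXu}. We write $\kappa(x,y)$ for $\kappa(\langle x,y\rangle)$, and take all norms with respect to uniform measures. The operator of a centered zonal kernel $\kappa$ has an eigenvalue $\lambda_\ell$ of multiplicity $M_\ell$ on the harmonics of degree $\ell\ge1$. Put
\[
h_\ell=M_\ell\lambda_\ell^2,\qquad h_{\le L}=\sum_{\ell\le L}h_\ell,\qquad h=\tr K^2,\qquad\delta=\tr K^3,\qquad\tau=\tr K^4 .
\]
The \emph{two-step kernel} is
\[
q(x,x')=\int\kappa(x,y)\kappa(x',y)\,d\mu(y)=\sum_{\ell\ge1}h_\ell P_\ell(\langle x,x'\rangle).
\]
Thus $|q|\le h$ and $\|q\|_2^2=\tau$. A standardized connection function has $h\le1$.

We have $M_\ell=D_\ell+D_{\ell-1}$, where $D_\ell=\prod_{i=1}^{d-2}(1+\ell/i)$. So $M_\ell\ge M_1=d$, and $M_\ell\asymp d^\ell$ for fixed $\ell$. For $d\ge3$ and integers $L,k\ge1$,
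\begin{equation}\label{eq:mult}
D_L\ge L+1,\qquad\sum_{\ell\le L}M_\ell\le D_L^3,\qquad D_{(L+1)^k}\ge D_L^k .
\end{equation}
The last inequality follows from $(1+L/i)^k\le1+(L+1)^k/i$, which is convexity in $1/i\in[0,1]$.

For a graph $H$ let $t(H)=\E\prod_{ij\in H}\kappa(X_i,X_j)$. By rotational invariance, fixing one position does not change this expectation. Hence $t(H)$ factorizes at cut vertices, and it vanishes if $H$ has a bridge. The same is true when different edges carry different centered zonal kernels.

\subsection{Subexponential tails}
\begin{lemma}\label{lem:q}
Let $d\ge3$, and suppose that a centered zonal kernel satisfies
\begin{equation}\label{eq:small}
n\sqrt\tau\le\varepsilon,\qquad nh_{\le L}\le\varepsilon d\log(L+1)\quad\text{for all }L\ge1 .
\end{equation}
Then $\|q\|_r\le C\varepsilon r/n$ for all $r\ge1$, and $\E\exp(n|q|/(C\varepsilon))\le2$. The constant $C$ is absolute.
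\end{lemma}
\begin{proof}
Let $y$ be uniform on the sphere. The first term of $q$ is distributed as $h_1y_1$. Here $h_1\le\sqrt{d\tau}$ and $\|y_1\|_r\le C\sqrt{r/d}$, so this term obeys the bound.

The polynomial $(y_1+iy_2)^\ell$ is harmonic and equals one at the pole. Therefore $P_\ell(t)=\E[(y_1+iy_2)^\ell\mid y_1=t]$. With $\rho=|y_1+iy_2|$, the remaining terms of $q$ have $L^r$ norm at most $\|\sum_{\ell\ge2}h_\ell\rho^\ell\|_r$. By \eqref{eq:small},
\[
\sum_{2\le\ell\le L}h_\ell\le\frac{C\varepsilon d}n\sum_{1\le k\le L/2}\frac1k .
\]
Since $\rho^\ell$ decreases in $\ell$, summation by parts gives
\[
\sum_{\ell\ge2}h_\ell\rho^\ell\le\frac{C\varepsilon d}n\sum_{k\ge1}\frac{\rho^{2k}}k=\frac{C\varepsilon d}{n}\log\frac1{1-\rho^2}.
\]
The variable $1-\rho^2$ has law $\mathrm{Beta}(\frac{d-2}2,1)$. So $\frac{d-2}2\log\frac1{1-\rho^2}$ is a standard exponential variable, and the moment bound follows. Expanding the exponential gives the last claim.
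\end{proof}

\section{When the logarithm cannot be removed}\label{sec:examples}
This section uses Theorem~\ref{thm:main} and is not needed for its proof.

\subsection{One harmonic level}
\begin{proof}[Proof of Corollary~\ref{cor:pure}]
Condition \eqref{eq:B} holds with $B=2$. Only level $\ell$ is present, and $h=p\beta^2/((1-p)M_\ell)$. The three terms of \eqref{eq:new} are $M_\ell^{1/3}/h$, $M_\ell^{1/2}/h$ and $d\log(\ell+1)/h$. Let $\ell=4$ and $d\to\infty$. If $np\beta^2\le cd^5$ with $c$ small, then $n\le\varepsilon_2n_*$. Also $n^3\delta^2=O(d^{-1})$ and $n^4\tau^2=O(d^{-4})$, so the right side of \eqref{eq:KL} tends to zero.
\end{proof}

\subsection{Analytic kernels}
\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
The lower bound on $n_*$ is immediate. The quantity $h-h_{\le L}$ is the squared $L^2$ distance from $\kappa$ to the polynomials of degree at most $L$. Truncating the Taylor series bounds it both by $Cr^{-2L}$ and by $C_Ld^{-L-1}$.

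If $n\le d^a$, the second bound with $L=\lceil a\rceil$ gives $n/n_\circ\le Cn/n_*+o(1)$. This proves (1). The first bound gives $h_{\le L}\ge h/2$ for some $L\le C\log(2/h)$. So the last term of \eqref{eq:new} is at most $C(d/h)\log\log(d/h+20)$, which proves the upper bound in (2).

For sharpness take $d=3$ and $W=(1+(5r)^{-\ell}P_\ell)/2$, with $\ell\to\infty$. The identity $P_\ell(t)=2^{-\ell}\sum_k\binom\ell k^2(t-1)^{\ell-k}(t+1)^k$ bounds the weighted coefficient sum of $P_\ell$ by $(4r)^\ell$. Thus $W$ is in the class for large $\ell$. We have $1/h=(2\ell+1)(5r)^{2\ell}$, and for large $\ell$,
\[
n_\circ=3/h,\qquad n_*=3\log(\ell+1)/h\asymp n_\circ\log\log n_\circ .
\]
The choice $n=\lfloor n_\circ\sqrt{\log\ell}\rfloor$ gives the final assertion.
\end{proof}

\subsection{The circle}\label{sec:circle}
Let $d=2$ and $p=1/2$. As a function of the angle, let $\kappa(\theta)=L^{-1}\sum_{\ell=1}^L\cos\ell\theta$. The three terms of \eqref{eq:new} have orders $L^{4/3}$, $L^{3/2}$ and $L\log L$. For an integer $m\ge1$, the kernel $\kappa(m\theta)$ gives the same graph law, but its third term tends to infinity with $m$. So \eqref{eq:new} cannot hold for all kernels on the circle.

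\section{Detection by cycle statistics and a search over positions}\label{sec:detect}
From now on, constants may depend on $B$. By \eqref{eq:B},
\[
0\le1+Z_{ij}\kappa(X_i,X_j)\le B,\qquad\E_\PP[Z_{ij}^2\mid X]\le B .
\]
Let $x=n/n_*\to\infty$. For each $n$ we use the test belonging to the smallest term of \eqref{eq:new}. Fix disjoint vertex sets $I,J$ of size $\lfloor n/2\rfloor$.

\subsection{Triangles and four-cycles}
Write $Z_H=\prod_{e\in H}Z_e$. These monomials are orthonormal under $\QQ$. Under $\PP$, two of them are uncorrelated if their graphs share at most one vertex.

The sum of $Z_H$ over triangles has $\PP$-mean $\binom n3\delta$. For two triangles with one common edge, the mean of the product is $\E[Z_{12}^2q(X_1,X_2)^2]\le B\tau$. The variance is therefore $O(n^3+n^4\tau)$ under both laws. If the triangle term is the smallest, then $n^3\delta^2=x^3$ and $n\tau\le x^2$. Chebyshev's inequality gives total error $O(1/x)$.

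Next sum $Z_H$ over the four-cycles alternating between $I$ and $J$. The $\PP$-mean has order $n^4\tau$. Classify pairs of cycles by their numbers of common vertices on the two sides, up to symmetry:
\begin{center}
\begin{tabular}{ccl}
\hline
overlap&number of pairs&bound on the mean of the product\\\hline
$(2,0)$&$O(n^6)$&$\E q^4\le\tau$\\
$(1,1)$&$O(n^6)$&$B\tr K^6\le B\tau$\\
$(2,1)$&$O(n^5)$&$B^2\tau$\\
$(2,2)$&$O(n^4)$&$B^4$\\\hline
\end{tabular}
\end{center}
The variance is $O(n^4+n^6\tau)$ under both laws. If $n^2\tau=x^2$, the total error is $O(x^{-2})$.

\subsection{A search at the resolution of degree $L$}
In the remaining case, choose $L$ with $nh_{\le L}\ge\frac x2d\log(L+1)$. A maximal $\frac1{2L}$-separated set gives a partition of the sphere into at most $(1+4L)^d$ cells of diameter at most $1/L$. Let $\Pi$ be the operator that averages over cells.

The mean of $\Pi$ over all rotations of the partition acts on level $\ell$ as a scalar $\pi_\ell\ge0$. Taking a trace shows that $\pi_\ell=\E P_\ell(\langle y,y'\rangle)$, where $y$ is uniform and $y'$ is uniform in the cell of $y$. Markov's polynomial inequality gives $1-P_\ell(t)\le\ell^2(1-t)$. Hence $\pi_\ell\ge1/2$ for $\ell\le L$. For two independently rotated copies $\Pi_1,\Pi_2$,
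\[
\E\|\Pi_1K\Pi_2\|_{\rm HS}^2=\sum_\ell\pi_\ell^2h_\ell\ge h_{\le L}/4 .
\]
Fix rotations for which the block kernel $\bar\kappa$ of $\Pi_1K\Pi_2$ has $s:=\|\bar\kappa\|_2^2\ge h_{\le L}/4$. Assign cells $z_i$ of the first partition to $I$ and cells $z_j$ of the second to $J$, and put
\[
S_z=\sum_{i\in I,\,j\in J}\log\big(1+\tfrac12Z_{ij}\bar\kappa(z_i,z_j)\big).
\]
Then $\E_\QQ e^{S_z}=1$ for every $z$.

Under $\PP$, let $z$ be the true assignment. Given $z_i$ and $z_j$, the edge $ij$ has likelihood ratio $1+u$, where $u=Z_{ij}\bar\kappa(z_i,z_j)\in[-1,B]$. On this interval,
\[
(1+u)\log(1+u/2)\ge\frac u2+\frac{u^2}{2(2+u)},\qquad|\log(1+u/2)|\le|u| .
\]
So each summand has mean at least $s/(4+2B)$ and second moment at most $Bs$. Summands without a common vertex are independent, so $S_z$ has variance $O(n^3s)$. Reject $\QQ$ when $\max_zS_z\ge cn^2s$, for a small constant $c$. The total error is at most
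\[
\exp\{nd\log(1+4L)-cn^2s\}+C/(ns)\longrightarrow0 .
\]
This proves the detection half of Theorem~\ref{thm:main}.

\section{Impossibility: from one row to the whole graph}\label{sec:imposs}
By Pinsker's inequality, it remains to prove \eqref{eq:KL}. Assume $n\le\varepsilon n_*$, where $\varepsilon\le1$ is a small constant. Then \eqref{eq:small} holds and $n^3\delta^2\le1$. The constants $C$ below do not depend on $\varepsilon$, and $n$ is large in terms of $\varepsilon$.

\subsection{Changing the edge channel}
Write $\kl(a\|p)$ for the relative entropy between two Bernoulli laws.

\begin{lemma}\label{lem:channel}
For each edge $e$, let $Y_e$ and $Y_e'$ be finite-valued observations, all conditionally independent given $X$. Let $Q_e$ and $Q_e'$ be reference laws with full support. Order the edges, and let $\mathcal F_e$ be generated by $(Y'_f)_{f<e}$ and $(Y_f)_{f>e}$. Then
\[
\KL\Big(P_Y\Big\|\bigotimes Q_e\Big)-\KL\Big(P_{Y'}\Big\|\bigotimes Q'_e\Big)
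=\sum_e\E\big[\KL(P_{Y_e\mid\mathcal F_e}\|Q_e)-\KL(P_{Y'_e\mid\mathcal F_e}\|Q'_e)\big].
\]
\end{lemma}
\begin{proof}
Replace $Y_e$ by $Y_e'$ one edge at a time. At each replacement, apply the chain rule with $e$ as the last coordinate. The terms coming from the other coordinates cancel.
\end{proof}

Passing to the complement graph, we may assume $p\le1/2$. Then $|\kappa|\le B\sqrt{2p}$. If $p\le p_0:=1/(4B^2)$, the function $W'=(1+\sqrt2\kappa)/2$ takes values in $[0,1]$. For any posterior mean $m$ of $\kappa$, the $\chi^2$ bound and Pinsker's inequality give
\begin{equation}\label{eq:kl}
\kl\big(p+m\sqrt{p(1-p)}\,\big\|\,p\big)\le m^2\le\kl\big(\tfrac12(1+\sqrt2m)\,\big\|\,\tfrac12\big).
\end{equation}
By Lemma~\ref{lem:channel}, replacing $W$ by $W'$ does not decrease the relative entropy. It changes $n_*$, $\delta$ and $\tau$ only by constant factors. \emph{We therefore assume from now on that $p_0\le p\le1/2$ and $|\kappa|\le B$.}

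\subsection{The cavity expansion}\label{sec:cavity}
In this subsection each edge may have its own density $p_e$ and its own standardized kernel $\kappa_e$. We assume that the $p_e$ are bounded away from zero and one, that $|\kappa_e|\le b$ for a constant $b\ge1$, and that the two-step kernels satisfy
\begin{equation}\label{eq:qbar}
\|\bar q\|_r\le C\varepsilon r/n\quad(r\ge1),\qquad\text{where }\bar q=\max_e|q_e| .
\end{equation}

\subsubsection{Explorations}
For $U\subset[n]$, let $A_U$ be the induced graph. Its likelihood ratio is $\Lambda_U=\E_X\prod_{e\subset U}(1+Z_e\kappa_e)$. If $\Lambda_U>0$, the same holds for all subsets of $U$. Write $\langle F\rangle_U=\E[F(X_U)\mid A_U]$. For $u\in U$, the \emph{row likelihood}
\[
N_{U,u}=\Lambda_U/\Lambda_{U-u}
\]
is the conditional density of the edges at $u$ given $A_{U-u}$, relative to their law under $\QQ$. Expanding the factors at $u$ gives
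\begin{equation}\label{eq:cavity}
N_{U,u}\langle F\rangle_U=\sum_{T\subset U-u}Z_{uT}\,\big\langle\E_{X_u}[F\kappa_{uT}]\big\rangle_{U-u}.
\end{equation}
Here $Z_{uT}$ and $\kappa_{uT}$ are products over the edges from $u$ to $T$.

Fix $U$ and a root $v\in U$. We record the iteration of \eqref{eq:cavity} as an exploration. Initially $v$ is \emph{active} and all other vertices are undiscovered. A step takes the oldest active vertex $u$, with ties broken by label, and declares it \emph{processed}. It then joins $u$ to an arbitrary set $T$ of unprocessed vertices. The undiscovered members of $T$ become active, and the edges to them are \emph{tree edges}. The edges to vertices that were already active are \emph{extra edges}.

For a state $\sigma$ of the exploration, let $H_\sigma$ be its graph, $e(\sigma)$ its number of edges, $j(\sigma)$ its number of processed vertices, and $U_\sigma$ its set of unprocessed vertices. Let $F_\sigma$ be the integral of $\prod_{e\in H_\sigma}\kappa_e$ over the processed positions. It is a function of the active positions.

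Given integers $j\le k$, stop as soon as no vertex is active, or $j$ vertices are processed, or more than $k$ are discovered. A terminal state is \emph{closed} if it has no active vertex, and \emph{open} otherwise. The closed states correspond to the connected graphs containing $v$ with at most $j$ vertices, and for them $F_\sigma=t(H_\sigma)$. We discard the closed state with no edge. Starting from $F=1$, identity \eqref{eq:cavity} gives
\begin{equation}\label{eq:expand}
N_{U,v}-1=\sum_{\sigma\text{ terminal}}Z_{H_\sigma}\langle F_\sigma\rangle_{U_\sigma}\frac{\Lambda_{U_\sigma}}{\Lambda_{U-v}} .
\end{equation}
Let $\widehat\PP$ be the law under which $A_{U-v}$ follows $\PP$ and the edges at $v$ are drawn independently from $\QQ$.

\begin{lemma}\label{lem:expand}
Fix $r\ge2$ and let $\Theta\ge1$. Suppose that for all $u\in V\subset[n]$ we have an event $G_{V,u}$, determined by $A_V$, such that
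\begin{equation}\label{eq:stable}
\E_\QQ\big[\one_{G_{V,u}}N_{V,u}^{2-2r}\mid A_{V-u}\big]\le\Theta^{2r}.
\end{equation}
Let $\Omega$ be the intersection of the events $G_{U_\sigma,u}$ over all possible steps after the first. There are at most $n^j$ such events, and $\Omega$ is determined by $A_{U-v}$. Let $\Phi$ be the part of the sum \eqref{eq:expand} over any family $\mathcal S$ of terminal states. Then
\[
\|\Phi\one_\Omega\|_{L^r(\widehat\PP)}^2\le\sum_{\sigma\in\mathcal S}\Theta^{2j(\sigma)}R^{e(\sigma)}\|F_\sigma\|_r^2 ,
\]
where $R$ depends only on $r$ and the bounds on the $p_e$.
\end{lemma}
\begin{proof}
Hypercontractivity for biased bits \cite[Chapter 10]{OD} gives $R\ge1$ with
\[
\Big\|\sum_Tc_TZ_{uT}\Big\|_{L^{2r}(\QQ)}^2\le\sum_TR^{|T|}c_T^2 .
\]
For a noninitial state $\sigma$, let $\Phi_\sigma$ be the part of the expansion of $\langle F_\sigma\rangle_{U_\sigma}$ that ends in $\mathcal S$, multiplied by the indicators of the events $G$ for all steps from $\sigma$ onwards. It is a function of $A_{U_\sigma}$.

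Suppose that the next step processes $u$. Write $\sigma T$ for its outcomes, $N=N_{U_\sigma,u}$ and $G=G_{U_\sigma,u}$. Then
\[
|\Phi_\sigma|\le\one_GN^{-1}|f|,\qquad f=\sum_TZ_{uT}\Phi_{\sigma T}.
\]
Condition on $A_{U_\sigma-u}$, which fixes the coefficients of $f$. By Cauchy--Schwarz and \eqref{eq:stable}, the conditional $\PP$-expectation of $|\Phi_\sigma|^r$ is at most
\[
\E_\QQ[\one_GN^{1-r}|f|^r]\le\Theta^r\Big(\sum_TR^{|T|}\Phi_{\sigma T}^2\Big)^{r/2}.
\]
The triangle inequality in $L^{r/2}(\PP)$ now gives $\|\Phi_\sigma\|_r^2\le\Theta^2\sum_TR^{|T|}\|\Phi_{\sigma T}\|_r^2$. The first step is handled in the same way under $\widehat\PP$, with no factor $N$. At a terminal state, Jensen's inequality gives $\|\langle F_\sigma\rangle_{U_\sigma}\|_r\le\|F_\sigma\|_r$.
\end{proof}

The chain rule writes $\KL(\PP\|\QQ)$ as a sum of $n$ conditional relative entropies of rows. We bound each by $\E_\QQ(N-1)^2$ on $\Omega$ and by $Cn$ off $\Omega$. With $r=2$ this yields
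\begin{equation}\label{eq:master}
\KL(\PP\|\QQ)\le n\max_{U,v}\sum_{\sigma\text{ terminal}}\Theta^{2j(\sigma)}R^{e(\sigma)}\|F_\sigma\|_2^2+Cn^{j+2}\max_{V,u}\PP(G_{V,u}^c).
\end{equation}

\subsubsection{The cost of a step}
By \eqref{eq:qbar}, we have $\|\bar q^{\,a}\|_8\le w_a:=a!\,(C\varepsilon/n)^a$ for every integer $a\ge0$.

\begin{lemma}\label{lem:step}
Suppose that a step from $\sigma$ to $\sigma'$ processes an active vertex $u$, not necessarily the oldest, and adds $a$ tree edges and $\phi$ extra edges. Then
\[
\|F_{\sigma'}\|_2^2\le b^{2\phi}w_a\|F_\sigma\|_2^2 .
\]
The right side can be multiplied by
\begin{enumerate}
\item[(i)] $\max_e\|\kappa_e\|_2^{3/2}$, if $\phi\ge1$;
\item[(ii)] $d^{-1/2}$, if $u$ is not the root and lies on no extra edge of $\sigma'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix the other active positions. Let $F(x)$ be $F_\sigma$ as a function of $X_u=x$, and let $g(x)$ be the product of the kernels on the new extra edges. Integrating $F_{\sigma'}^2$ over the $a$ new vertices $w$ gives
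\[
\iint F(x)F(x')\,g(x)g(x')\prod_wq_{uw}(x,x')\le\|F\|_2^2\,\|g\|_{8/3}^2\,\|\bar q^{\,a}\|_8 ,
\]
by H\"older's inequality. Always $|g|\le b^\phi$. If $\phi\ge1$, then $\|g\|_{8/3}^2\le b^{2\phi}\max_e\|\kappa_e\|_2^{3/2}$.

In case (ii) we have $g=1$. Moreover $F$ has mean zero, because only one edge of $\sigma$ touches $u$. Every eigenvalue of the zonal kernel $\prod_wq_{uw}$ on mean-zero functions has multiplicity at least $d$. Its absolute value is therefore at most $d^{-1/2}\|\bar q^{\,a}\|_2$.
\end{proof}

The tree edges are specified by the successive sets of newly discovered vertices. If these have sizes $a_1,a_2,\dots$ with sum $m\ge1$, there are at most $m+1$ steps, and so at most $2\cdot4^m$ size sequences. Since $\binom naw_a\le(C\varepsilon)^a$,
\begin{equation}\label{eq:trees}
\sum_{\text{choices of $m$ tree edges}}\ \prod_iw_{a_i}\le(C\varepsilon)^m .
\end{equation}

\subsection{High dimension}
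Assume $d\ge n^{1/20}$. All edges carry the kernel $\kappa$, and \eqref{eq:qbar} holds by Lemma~\ref{lem:q}. Put $\omega=\log^2n$. Call an inner product \emph{typical} if its absolute value is at most $\omega/\sqrt d$. This fails with probability at most $2e^{-\omega^2/2}$.

\subsubsection{Graph moments}
\begin{lemma}\label{lem:gram}
Let $H$ be a graph on $m\le4\log n$ vertices with $e$ edges, of which $e_\triangle$ lie in triangles of $H$. Let $\mathcal T$ be the event that all $g_{ij}=\langle X_i,X_j\rangle$, $i<j\le m$, are typical. For every integrable function $f$ of $(g_{ij})_{ij\notin H}$,
\[
\Big|\E\Big[\one_{\mathcal T}\,f\prod_{ij\in H}\kappa(g_{ij})\Big]\Big|\le C\,n^{-e/2+e_\triangle/10+o(1)e}\,\E|f| ,
\]
where $o(1)$ is uniform in $H$.
\end{lemma}
\begin{proof}
Let $g$ be the symmetric matrix with these entries and zero diagonal. The joint density of the entries is proportional to $\det(I+g)^{(d-m-1)/2}$ where $I+g$ is positive definite \cite[Section 5.1]{Mui}. On $\mathcal T$, its ratio to the product of its marginals is $c\,e^{\Psi}$, where
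\[
\Psi(g)=\tfrac{d-m-1}2\log\det(I+g)-\tfrac{d-3}2\sum_{i<j}\log(1-g_{ij}^2).
\]
For complex $g$ with Frobenius norm $\|g\|_F\le1/2$, the power series of the logarithm gives
\[
|\Psi(g)|\le C\big(m\|g\|_F^2+d\,|\tr g^3|+d\,\|g\|_F^4\big).
\]
Give each edge of $H$ the radius $\rho=d^{\alpha-1/2}\omega^{-2}$, with $\alpha=1/6$ if it lies in a triangle of $H$ and $\alpha=1/4$ otherwise. Give every other pair the radius $\omega/\sqrt d$. All radii are at most $d^{-1/4}\omega^{-2}$, and their product around any three vertices is at most $d^{-1}\omega^{-3}$. Hence $\Psi=o(1)$ on the polydisc with these radii. Since $\mathcal T$ has probability $1-o(1)$ under both laws, also $c=1+o(1)$.

Fix typical values of the entries outside $H$, and expand $e^\Psi$ in the entries of $H$. By Cauchy's estimates, the expectation in the lemma is at most $C\,\E|f|$ times the product, over the edges of $H$, of
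\[
S=\sum_{\nu\ge0}\rho^{-\nu}\big|\E[\kappa(g_{12})g_{12}^\nu;\ g_{12}\text{ typical}]\big| .
\]
The $\nu$th term is at most $B(\omega^3d^{-\alpha})^\nu$. So the terms with $\nu\ge120$ sum to at most $n^{-1+o(1)}$. In the other terms the restriction to typical values can be dropped, at a superpolynomially small cost. Since $|\E\,\kappa(g_{12})g_{12}^\nu|\le C\sqrt{h_{\le\nu}}\,d^{-\nu/2}$, we obtain
\[
S\le n^{o(1)}\big(\sqrt{h_1}\,d^{-\alpha}+\sqrt{h_2}\,d^{-2\alpha}+\sqrt{h_{\le120}}\,d^{-3\alpha}+n^{-1}\big).
\]
By \eqref{eq:small}, $h_1\le\sqrt d/n$ and $h_{\le120}\le Cd/n$. For $\alpha=1/4$ this gives $S\le n^{-1/2+o(1)}$.

For $\alpha=1/6$, put $u_\ell=M_\ell|\lambda_\ell|^3=h_\ell^{3/2}M_\ell^{-1/2}$. Then $S\le n^{o(1)}(u_1^{1/3}+u_2^{1/3}+n^{-1/2})$. We have
\[
\sum_{\ell\ge3}u_\ell\le h_{\le120}^{3/2}M_3^{-1/2}+M_{121}^{-1/2}\le Cn^{-3/2}.
\]
Together with $|\delta|\le n^{-3/2}$, this forces $|u_1-u_2|\le Cn^{-3/2}$. On the other hand $u_1\le d^{1/4}n^{-3/2}$ and $u_2\le C/d$. Thus $\min(u_1,u_2)\le u_1^{4/5}u_2^{1/5}\le Cn^{-6/5}$. Both $u_1$ and $u_2$ are then $O(n^{-6/5})$, and $S\le n^{-2/5+o(1)}$.
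\end{proof}

A connected graph with cycle rank $\phi$ has
\begin{equation}\label{eq:tri}
e_\triangle\le3\phi .
\end{equation}
To see this, cover these edges by triangles chosen so that each contains a new edge. The chosen triangles are linearly independent in the cycle space.

\begin{lemma}\label{lem:highsum}
Fix $j\ge20$ and $R\ge1$, and let $k=\lceil\log n\rceil$. If $\varepsilon$ is small in terms of $j$, $R$ and $B$, then
\[
\sum_{\sigma\text{ closed}}t(H_\sigma)^2\le\frac{C_j}n\big(n^3\delta^2+n^4\tau^2+o(1)\big),\qquad
\sum_{\sigma\text{ open}}R^{e(\sigma)}\|F_\sigma\|_2^2\le n^{-j/100}.
\]
\end{lemma}
\begin{proof}
\emph{Closed states.} It suffices to bound $n^mt(H)^2$ for each connected bridgeless graph $H$ with $m\le j$ vertices. Let $\phi$ be its cycle rank. If $\phi=1$, then $H$ is a cycle. The quantity is $n^3\delta^2$ for $m=3$, and at most $(n^2\tau)^{m/2}\le n^4\tau^2$ for $m\ge4$.

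In general, Lemma~\ref{lem:gram} bounds it by $n^{1-\phi+e_\triangle/5+o(1)}+o(1)$. By \eqref{eq:tri}, this tends to zero if $\phi\ge3$. It also tends to zero if $\phi=2$ and $H$ has at most one triangle. In the remaining case two triangles span the cycle space, so $H$ is their union. If they share an edge, $|t(H)|=|\E\kappa q^2|\le B\tau$. If they share only a vertex, $n^5t(H)^2=n^5\delta^4\le1/n$.

\emph{Open states with more than $k$ discovered vertices.} There are at most $j$ steps, and each has at most $k$ possible extra edges. By Lemma~\ref{lem:step} and \eqref{eq:trees}, these states contribute at most
\[
(1+Rb^2)^{jk}\sum_{m\ge k}(CR\varepsilon)^m\le n^{-j}
\]
when $\varepsilon$ is small. All other open states have exactly $j$ processed vertices and at most $k$ discovered ones. Let $\phi$ be the number of extra edges.

\emph{The case $\phi\le j/4$.} Lemma~\ref{lem:step}(ii) applies at $j/2-1$ or more steps. The extra edges can be placed in $n^{o(1)}$ ways. The contribution is at most $n^{o(1)}d^{-(j-2)/4}\le n^{-(j-2)/80+o(1)}$.

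\emph{The case $\phi>j/4$.} Delete the active vertices of degree one, and let $a_u$ be the number deleted at the processed vertex $u$. The remaining graph $H^\circ$ has $\phi$ extra edges and some number $m$ of tree edges. Each remaining active vertex lies on an extra edge, and no edge joins two active vertices. So $m\le j+\phi\le5\phi$.

Let $H'$ consist of two copies of $H^\circ$ glued along the active vertices, and write $u'$ for the copy of $u$. Then
\[
\|F_\sigma\|_2^2=\E\Big[\prod_uq(X_u,X_{u'})^{a_u}\prod_{e\in H'}\kappa_e\Big].
\]
The graph $H'$ has $2(m+\phi)$ edges. Each of its triangles lies in one copy, so $e_\triangle\le6\phi$. By Lemma~\ref{lem:gram}, the part of this expectation on $\mathcal T$ is at most
\[
n^{-m-2\phi/5+o(1)\phi}\prod_uw_{a_u}.
\]
Summing over the deleted vertices, with their weights $R$, gives a factor at most $2^j$. There are $n^{m+o(1)\phi}$ choices of $H^\circ$ and its processed set. The sum over $m\le5\phi$ and $\phi>j/4$ is thus at most $n^{-j/10+o(1)}$. Finally, the parts off $\mathcal T$ contribute at most $e^{O(\log^2n)-\omega^2/2}$ in total.
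\end{proof}

\subsubsection{A first lower bound on the row likelihood}
\begin{lemma}\label{lem:tail}
Fix $c\in(0,1)$ and $\gamma\ge1$. If $\varepsilon$ is small enough, then for all $v\in U\subset[n]$,
\[
\widehat\PP\big(N_{U,v}<\tfrac12n^{-c}\big)\le n^{-\gamma}.
\]
\end{lemma}
\begin{proof}
Let $y_1,y_2,\dots$ be uniform points and $Z_1,Z_2,\dots$ standardized $\mathrm{Bernoulli}(p)$ variables, all independent. For $0\le i<|U|$ put
\[
\cL_i(x)=\prod_{l\le i}(1+Z_l\kappa(x,y_l)),\qquad\cL_i=\int\cL_i(x)\,d\mu(x),\qquad d\pi_i=\frac{\cL_i(x)}{\cL_i}\,d\mu ,
\]
and let $\cL=\cL_{|U|-1}$. Then $N_{U,v}$ is the mean of $\cL$ when $(y_l)$ is drawn from the posterior given $A_{U-v}$. Under $\widehat\PP$, such a draw and the row of $v$ have exactly the independent law above. If $N_{U,v}<n^{-c}/2$, then $\cL<n^{-c}$ with posterior probability at least $1/2$. So it suffices to show that $\cL<n^{-c}$ has probability $O(n^{-\gamma-1})$.

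Put $\theta=(\gamma+2)/c$. Choose $C_\theta$ so that
\begin{equation}\label{eq:taylor}
(1+y)^{-\theta}\one_{|y|\le1/2}\le1-\theta y+C_\theta y^2\qquad(y\in\mathbb R).
\end{equation}
Let $\eta=1/(2C_\theta)$, and fix an even integer $r\ge2\gamma+8$. Let $\mathcal B$ be the set of pairs $(x,x')$ for which $n|q(x,x')|>\eta\log n$ or the inner product is not typical. We have $\E\,\cL_i(x)\cL_i(x')=(1+q)^i\le e^{n|q|}$. By Lemma~\ref{lem:q} and Cauchy--Schwarz, $\iint_{\mathcal B}e^{n|q|}$ is below any prescribed power of $1/n$ once $\varepsilon$ is small. Hence, outside an event of probability $n^{-\gamma-1}$,
\begin{equation}\label{eq:pairs}
\iint_{\mathcal B}\cL_i(x)\cL_i(x')\le n^{-r-2}
\end{equation}
holds for all $i$. Call the time $i$ \emph{regular} if \eqref{eq:pairs} holds and $\cL_i\ge n^{-c}$. At a regular time, $\pi_i^{\otimes2}(\mathcal B)\le n^{-r}$.

The relative increment is $Y_i=\cL_{i+1}/\cL_i-1=Z_{i+1}\int\kappa(x,y_{i+1})\,d\pi_i(x)$. Condition on the past at a regular time. Then $Y_i$ has mean zero and variance $\int q\,d\pi_i^{\otimes2}\le2\eta(\log n)/n$. Also
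\[
\E Y_i^r\le C\int\Big|\int\prod_{a=1}^r\kappa(x_a,y)\,d\mu(y)\Big|\,d\pi_i^{\otimes r}.
\]
Apply Lemma~\ref{lem:gram} to a star, with $f$ arbitrary. It shows that the inner integral is at most $n^{-r/2+o(1)}$ for almost every tuple with typical inner products. The other tuples have $\pi_i^{\otimes r}$-measure $O(n^{-r})$. So the probability that $|Y_i|>1/2$ at some regular time is at most $n^{-\gamma-1}$.

Stop at the first time $\zeta$ that is not regular, or at the final time. By \eqref{eq:taylor},
\[
\E\Big[\cL_\zeta^{-\theta}\prod_{i<\zeta}\one_{|Y_i|\le1/2}\Big]\le\Big(1+\frac{\log n}n\Big)^n\le n .
\]
Outside the two exceptional events, $\cL<n^{-c}$ implies $\cL_\zeta<n^{-c}$. The variable in brackets then exceeds $n^{\gamma+2}$. Markov's inequality completes the proof.
\end{proof}

\subsubsection{Two applications of the expansion}
An event on which $N_{U,v}\le1$ has $\PP$-probability at most its $\widehat\PP$-probability. Also, $G_{V,u}=\{N_{V,u}\ge1/\Theta\}$ satisfies \eqref{eq:stable} for every $r$.

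First take $j=40000$, $c=1/(4j)$ and $\Theta=2n^c$, so that $\Theta^{2j}=O(\sqrt n)$. Lemma~\ref{lem:tail} with $\gamma=j+400$ gives $\PP(\Omega^c)\le n^{-400}$. Split \eqref{eq:expand} into its closed and open parts. Lemmas~\ref{lem:expand} and~\ref{lem:highsum}, with $r=1600$ and $r=2$ respectively, give
\[
\|\Phi_{\rm closed}\one_\Omega\|_{1600}^2\le Cn^{-1/2},\qquad\|\Phi_{\rm open}\one_\Omega\|_2^2\le Cn^{-399}.
\]
Markov's inequality now yields the much stronger bound
\[
\PP(N_{U,v}<1/2)\le Cn^{-399}\qquad\text{for all }v\in U\subset[n].
\]
Next take $j=300$ and $\Theta=2$ in \eqref{eq:master}. Its last term tends to zero. By Lemma~\ref{lem:highsum}, its first term is at most $C(n^3\delta^2+n^4\tau^2)+o(1)$. This proves \eqref{eq:KL} when $d\ge n^{1/20}$.

\subsection{Low dimension}\label{sec:low}
Assume $3\le d<n^{1/20}$.

\subsubsection{Removing very high degrees}
Let $L_*$ be the least $L$ with $D_L\ge n^{12}$. By \eqref{eq:mult}, $L_*\le n^{12}$. Put $\rho_0=1-1/(4L_*^2)$. By Markov's polynomial inequality, every polynomial $f$ of degree at most $L_*$ satisfies $\sup_{[0,1]}|f|\le2\sup_{[0,\rho_0]}|f|$. The Hahn--Banach and Riesz theorems then give a signed measure $\nu$ on $[0,\rho_0]$, of total variation at most $2$, such that $\int\rho^\ell d\nu=1$ for $\ell\le L_*$.

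Let $\kappa^\circ$ be the zonal kernel with eigenvalues $\lambda_\ell\int\rho^\ell d\nu$, and let $K^\circ$ be its operator. The multiplier $\rho^\ell$ is an average against the positive Poisson kernel. Hence $|\kappa^\circ|\le2B$. Summation by parts and \eqref{eq:small} give
\begin{equation}\label{eq:hcirc}
h^\circ:=\|\kappa^\circ\|_2^2\le4(1-\rho_0^2)\sum_Lh_{\le L}\,\rho_0^{2L}\le\frac{C\varepsilon d\log(L_*+1)}n\le n^{-0.9}.
\end{equation}
The remainder $f_*=\kappa-\kappa^\circ$ is bounded and has no component of degree at most $L_*$. Its eigenvalues are at most $3|\lambda_\ell|\le3n^{-6}$ in absolute value. So its two-step kernel $q_*$ satisfies $\|q_*\|_2\le Cn^{-6}$, and $\tr(K^\circ)^3=\delta+O(n^{-6})$.

\subsubsection{A model with edge probabilities away from zero and one}
Let $f_0$ be the truncation of $\kappa^\circ$ to $[-\frac1{20},\frac1{20}]$, minus its mean. Let $f_\pm$ be $(\pm\kappa^\circ-\frac1{20})_+$, minus its mean. Then
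\[
\kappa=f_0+f_+-f_-+f_* .
\]
Before centering, $f_\pm$ is a nonnegative kernel whose row integrals equal a constant at most $20h^\circ$. So its operator has norm at most $20h^\circ$. Also $\|f_i\|_2^2\le h^\circ$ for $i\in\{0,+,-\}$.

We claim that $f_0,f_+,f_-$ satisfy \eqref{eq:small} with $C\varepsilon$ in place of $\varepsilon$. The fourth trace of $f_\pm$ is $O((h^\circ)^3)=O(n^{-2.7})$. If $D_L\le n^{1/6}$, then by \eqref{eq:mult} the part of $f_\pm$ of degree at most $L$ has squared norm $O((h^\circ)^2n^{1/2})=o(1/n)$. If $D_L>n^{1/6}$, then \eqref{eq:mult} gives $L_*\le(L+1)^{72}$, and \eqref{eq:hcirc} is the required bound. For $f_0=\kappa^\circ-f_++f_-$, use the triangle inequality.

Define a new observation on each edge. It reports a uniformly random type in $\{0,+,-\}$, together with a bit whose mean is
\[
\tfrac12(1+5f_0)\quad\text{for type }0,\qquad\tilde p+f_\pm/(8B)\quad\text{for type }\pm .
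\]
Its reference law is its marginal law. We choose the constant $\tilde p\le1/4$ so that $\kl(\tilde p+u\|\tilde p)\ge12(8Bu)^2$ for all admissible $u$. This is possible because the left side is at least $u^2/(2\tilde p+2|u|)$ and at least $u\log(1/\tilde p)-\log2$. All the new edge probabilities lie in $[\tilde p/2,3/4]$. The new standardized kernels are constant multiples of $f_0,f_+,f_-$. By Lemma~\ref{lem:q}, condition \eqref{eq:qbar} holds for these three kernels together with $\kappa$.

Apply Lemma~\ref{lem:channel}, and let $m_i$ be the conditional mean of $f_i$ on the edge $e$ given $\mathcal F_e$. By \eqref{eq:kl}, the old observation contributes at most $4(m_0^2+m_+^2+m_-^2+m_*^2)$. Type $i$ contributes at least $12m_i^2$, so the new observation contributes at least $4(m_0^2+m_+^2+m_-^2)$.

It remains to bound $m_*$ for $e=vw$. Condition on the types, and reveal all positions except $X_v$. This can only increase $\E|m_*|$. The denominator in Bayes' formula cancels against the density of the row, so
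\[
\E|m_*|\le\E_X\E_\QQ\Big|\int f_*(x,X_w)\prod_{u\ne v,w}\big(1+Z_{vu}\kappa_{vu}(x,X_u)\big)\,d\mu(x)\Big|
\le\big(\E|q_*|e^{n\bar q}\big)^{1/2}\le Cn^{-3}.
\]
Since $m_*$ is bounded, $\sum_e\E m_*^2=o(1)$.

It therefore suffices to prove \eqref{eq:KL} for the new model, uniformly over fixed assignments of types. From now on $\PP$, $\QQ$ and $\kappa_e$ refer to that model, while $\delta$ and $\tau$ keep their values. The estimates above give
\begin{equation}\label{eq:newmodel}
\|\kappa_e\|_2^2\le Cn^{-0.9},\qquad\tr K_e^4\le C(\tau+n^{-2.7}),\qquad|\tr K_eK_{e'}K_{e''}|\le C(|\delta|+n^{-1.8}).
\end{equation}
For the last bound, write $f_0=\kappa^\circ-f_++f_-$. A triple trace containing $f_\pm$ is at most the operator norm of that factor times the Hilbert--Schmidt norms of the other two, which is $O((h^\circ)^2)$.

\subsubsection{Negative moments of the row likelihood}
\begin{lemma}\label{lem:negative}
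There are events $G_{V,u}$ satisfying \eqref{eq:stable} with $r=2$ and a constant $\Theta$, such that $\PP(G_{V,u}^c)\le4e^{-n^{0.2}}$.
\end{lemma}
\begin{proof}
For positions $y=(y_w)_{w\in V-u}$, put $\theta_w(x)=\kappa_{uw}(x,y_w)$. Given $y$, the likelihood ratio of the row $A=(A_w)$ is
\[
\cL(A)=\int\prod_w(1+Z_w\theta_w(x))\,d\mu(x)=\int\exp\Big\{a(x)+\sum_wA_w\psi_w(x)\Big\}d\mu(x).
\]
Here $\psi_w$ is a difference of log-odds. The edge probabilities stay away from zero and one, so $\psi_w=c_w\theta_w+O(\theta_w^2)$ with bounded $c_w$. A prime will denote evaluation at $x'$. Set
\[
\Gamma(x,x')=\prod_w(1+\theta_w\theta_w')>0,\qquad\Xi(x,x')=\sum_w\psi_w\psi_w' .
\]

\emph{A first moment.} Let $\chi(x,x')$ be the sum, over the three kernels, of
\[
\int\big(\kappa_e(x,z)^2|\kappa_e(x',z)|+|\kappa_e(x,z)|\kappa_e(x',z)^2\big)\,d\mu(z).
\]
By \eqref{eq:newmodel}, $\chi\le Cn^{-0.9}$ and $\E\chi\le Cn^{-1.35}$. Hence $\E(n\chi)^4\le Cn^{4-2.7-1.35}\le C$. Averaging over $y_w$ gives
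\[
|\E\,\psi_w\psi_w'(1+\theta_w\theta_w')|\le C(\bar q+\chi),\qquad\E\,(\psi_w\psi_w')^2(1+\theta_w\theta_w')\le C\chi .
\]
By independence of the $y_w$, Cauchy--Schwarz and \eqref{eq:qbar},
\[
\E_y\iint(1+\Xi^2)\Gamma\le C\iint e^{n\bar q}(1+n\bar q+n\chi)^2\le C_1 .
\]
So the set $\mathcal A$ of $y$ with $\iint(1+\Xi^2)\Gamma\le2C_1$ has probability at least $1/2$. Call $y$ \emph{good} if it differs from some $\tilde y\in\mathcal A$ in at most $n^{0.6}$ coordinates. By concentration in Hamming distance \cite[Section 2.1]{Tal}, $y$ is good with probability at least $1-2e^{-n^{0.2}}$.

\emph{Good positions.} Let $y$ be good, and let $I$ be the set of coordinates in which it differs from $\tilde y$. Tildes will denote the quantities built from $\tilde y$. Define
\[
\mathcal D=\Big\{x:\sum_{w\in I}\big(\theta_w(x)^2+\tilde\theta_w(x)^2\big)\le\tfrac12\Big\}.
\]
Then $\mu(\mathcal D)\ge1-Cn^{-0.3}\ge1/2$. On $\mathcal D\times\mathcal D$ we have $\Gamma\le4\tilde\Gamma$ and $|\Xi-\tilde\Xi|\le C$. Let $\cL_{\mathcal D}\le\cL$ be the integral restricted to $\mathcal D$, extended to real $A$ by its exponential form. Its logarithm is convex, and
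\[
\E_\QQ\cL_{\mathcal D}\ge\tfrac12,\qquad\E_\QQ\big[\cL_{\mathcal D}^2+|\nabla\cL_{\mathcal D}|^2\big]=\iint_{\mathcal D\times\mathcal D}(1+\Xi)\Gamma\le C .
\]
By the Paley--Zygmund and Markov inequalities, the rows with $\cL_{\mathcal D}\ge1/4$ and $|\nabla\log\cL_{\mathcal D}|\le C_2$ have $\QQ$-probability at least some $c>0$, for a large constant $C_2$.

Let $T$ be the maximum of the tangent planes of $\log\cL_{\mathcal D}$ at these rows. It is convex and $C_2$-Lipschitz, and $T\le\log\cL$. Talagrand's inequality for convex Lipschitz functions of independent $[0,1]$-valued variables \cite[Section 4.1]{Tal} gives
\[
\QQ(|T-\operatorname{med}T|>t)\le4e^{-t^2/(4C_2^2)} .
\]
Since $\QQ(T\ge-\log4)\ge c$, the median is bounded below. Thus $\E_\QQ\cL^{-2}\le C$ for every good $y$.

\emph{Averaging over the posterior.} Let $G_{V,u}$ be the event that $X_{V-u}$ is good with conditional probability at least $1/2$ given $A_{V-u}$. Markov's inequality bounds $\PP(G_{V,u}^c)$ as claimed. On $G_{V,u}$, the row likelihood $N_{V,u}=\langle\cL\rangle_{V-u}$ is at least half the posterior mean of $\cL$ conditioned on good positions. Jensen's inequality gives $\E_\QQ N_{V,u}^{-2}\le C$.
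\end{proof}

\subsubsection{Summing the expansion}
Use \eqref{eq:master} with these events and with $j=k=\lfloor c_0\log n\rfloor$. Choose the constant $c_0$ so that $(1+Rb^2)^k\le n^{0.05}$. The last term of \eqref{eq:master} tends to zero.

By Lemma~\ref{lem:step}(i) and \eqref{eq:newmodel}, the nonempty sets of extra edges at a given step have total weight at most
\[
Cn^{-0.675}(1+Rb^2)^k\le n^{-0.6}.
\]
The factors $\Theta^2$, and the factors $R$ on tree edges, only change the constant in \eqref{eq:trees}. We divide the terminal states into four classes.

\emph{Open states.} These have at least $k$ tree edges. They contribute at most $\sum_{m\ge k}(C\varepsilon)^m\le n^{-2}$ when $\varepsilon$ is small.

\emph{Closed states with extra edges at two or more steps.} These contribute at most $n^{-1.2}\sum_m2^{m+1}(C\varepsilon)^m=O(n^{-1.2})$.

\emph{Closed states with two or more extra edges, all added at one step.} Suppose that this step processes $u$, and let $uw$ be one of the extra edges. To estimate $t(H_\sigma)$, process the active vertex $w$ immediately before $u$. The tree is unchanged, and now both of these steps add an extra edge. So Lemma~\ref{lem:step}(i) applies twice. The contribution is at most $Cn^{0.05-1.35}\sum_m(m+1)(C\varepsilon)^m=O(n^{-1.3})$.

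\emph{Closed states with at most one extra edge.} Only cycles have nonzero moments. At most $n^{m-1}$ cycles of length $m$ pass through the root. For $m\ge4$, H\"older's inequality for Schatten norms gives $|t(H)|\le\max_e(\tr K_e^4)^{m/4}$. By \eqref{eq:newmodel} and $n^2\tau\le\varepsilon^2$, the sum over $m$ is at most $\frac Cn(n^3\delta^2+n^4\tau^2+o(1))$.

Multiplying by $n$ proves \eqref{eq:KL} when $d<n^{1/20}$. This completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rem:circle}
Section~\ref{sec:detect} is valid for $d=2$. So is Section~\ref{sec:low} under the assumption $nh\le\varepsilon$. In that case take $\kappa^\circ=\kappa$, and note that $|q|\le h$ gives \eqref{eq:qbar} directly. For polynomials of bounded degree on the circle, $n_\circ\asymp n_*\asymp1/h$. This recovers the case $d=2$ of \cite[Theorem 1.1]{Luo}.
\end{remark}

\section{Conclusions and further questions}\label{sec:end}
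For dense spherical graphs with $d\ge3$ there is no fourth scale. Whatever the kernel, triangles, four-cycles or a search over positions detect the geometry from the optimal order of vertices. Two problems remain.

\subsection{Critical constants}
The constant $\varepsilon_B$ produced by our proof is far from optimal. Lin and Lu \cite{LL3} located the exact transition for the cubic harmonic.

\begin{question}
Suppose that both cycle signals vanish and $d\to\infty$. Does the total variation pass from zero to one within a factor $1+o(1)$ in $n$?
\end{question}

\subsection{Kernels much larger than their mean}
We used \eqref{eq:B} to bound $\kappa$ and the likelihood ratio of one edge. For sparse threshold graphs both bounds fail, although triangles are known to be optimal at polynomial average degree \cite{DMSWX2}.

\begin{question}
What replaces \eqref{eq:new} when $W/p$ is unbounded?
\end{question}

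\end{document}
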